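\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\NZ}{\mathit{NZ}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\New}{\mathit{New}}
\newcommand{\Av}{\mathit{Av}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\type}{\mathit{type}}
\newcommand{\poly}{\mathrm{poly}}

\title{Qualitative Multi-Objective Stochastic Games\\ Are EXPSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
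\maketitle

\begin{abstract}
Compositional reasoning about probabilistic systems leads to two-player stochastic games whose winning condition is a Boolean combination of almost sure (AS) and nonzero (NZ) reachability and safety queries. Graf, Lin and Majumdar proved that such games are NEXPTIME-hard and left their decidability open.

We show that the problem is EXPSPACE-complete. Finite memory always suffices, and the memory needed in the worst case is doubly exponential in the number of atomic queries. The problem stays EXPSPACE-complete for objectives given by deterministic parity automata, and it is 2EXPTIME-complete for LTL objectives. For reachability and safety queries in conjunctive normal form, which include assume-guarantee specifications, it is PSPACE-complete. Our lower bounds do not use nonzero safety. They therefore also correct the exponential memory bound and the NEXPTIME upper bound previously stated for that fragment.
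\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
$\phi$ & objectives & Graf et al.\ \cite{GLM} & this paper\\\hline
CNF & $\lozenge,\square$ & PSPACE-complete for pure $\bigwedge$ or $\bigvee$ & PSPACE-complete\\\hline\hline
$\mathcal B^+$ & $\AS\lozenge,\AS\square,\NZ\lozenge$ & stated to be NEXPTIME-complete & EXPSPACE-complete\\\hline
$\mathcal B$ & $\lozenge,\square$ & NEXPTIME-hard, decidability open & EXPSPACE-complete\\\hline
$\mathcal B$, $k$ fixed & $\lozenge,\square$ & -- & in P\\\hline
$\mathcal B$ & parity automata & -- & EXPSPACE-complete\\\hline
$\mathcal B$ & LTL & -- & 2EXPTIME-complete\\\hline
\end{tabular}
\caption{Main results. $\mathcal B$ ($\mathcal B^+$) stands for all (positive) Boolean combinations of $\AS$ and $\NZ$ atoms, and $k$ is the number of distinct atoms.}
\label{tab:main}
\end{table}

A turn-based stochastic game models a system that interacts with an adversary and with a random environment. Applications such as rational verification \cite{GHLNW,SNLA} and assume-guarantee reasoning \cite{CFKSW} impose several requirements on the system at once. Often these are \emph{qualitative}: an objective has to hold with probability one ($\AS$) or with positive probability ($\NZ$). The basic question is whether player~1 has a strategy that satisfies a given Boolean combination of such requirements against every strategy of player~2.

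Graf, Lin and Majumdar \cite{GLM} studied this question for reachability ($\lozenge$) and safety ($\square$) objectives. They identified determined classes, among them pure conjunctions and pure disjunctions, for which it is PSPACE-complete. For general queries they proved nondeterminacy and NEXPTIME-hardness, and they left decidability open. For positive combinations without $\NZ\square$ they stated a matching NEXPTIME upper bound, based on the claim that player~1 only needs to remember the set of visited states.

\paragraph{Contributions.}
We settle the complexity and the memory requirements of the general problem; see Table~\ref{tab:main}.

For the upper bounds, we turn each clause of the query into a \emph{contract}: if an assumption holds almost surely, then so does a guarantee. Player~1 may forget a contract once player~2 has no way of meeting its assumption almost surely. Between two such moments, player~1 faces an ordinary stochastic parity game. This gives a recursion whose depth is the number of clauses. It runs in polynomial space on queries in conjunctive normal form (CNF), although these are not determined, and in exponential space on arbitrary queries. It applies to all $\omega$-regular objectives and produces finite-memory strategies.

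For the lower bounds, we show that the order in which contracts are forgotten can encode an alternating computation of exponential length. This gives EXPSPACE-hardness and a doubly exponential memory bound. Both hold without chance states and with only $\AS\square$ and $\NZ\lozenge$ atoms. Hence the NEXPTIME upper bound of \cite{GLM} fails unless $\mathrm{NEXPTIME}=\mathrm{EXPSPACE}$, and the memory bound behind it fails unconditionally. We also give a ten-state counterexample to the latter. The NEXPTIME-hardness result of \cite{GLM} and its results on determined queries are not affected.

\paragraph{Related Work.}
Chen et al.\ \cite{CFKSW} studied Boolean combinations of quantitative objectives in stochastic games. We do not address decidability for quantitative thresholds. In the qualitative setting, Stan et al.\ \cite{SNLA} treated conjunctions, and Winkler and Weininger \cite{WW} treated disjunctions. Boolean combinations are well understood for Markov decision processes \cite{EKVY,BGR}. For games, the conjunction of one sure and one almost sure parity objective was solved by Chatterjee and Piterman \cite{CP} and studied further by Doyen and Guha \cite{DG}. Br\'azdil et al.\ \cite{BBFK} considered nested probabilistic operators, for which infinite memory can be necessary.

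We take three tools from \cite{GLM} and the work it builds on: the goal unfolding, the mixing of strategies to combine nonzero requirements, and the restriction to an almost sure winning region. Tracking a set of requirements that changes monotonically along a play is similar in spirit to the zero-sum games of Condurache et al.\ \cite{CFGR} for rational synthesis. Our lower bounds use the standard encoding of a computation table by Horn rules and a standard fooling set argument.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cnf} solves queries in CNF. Section~\ref{sec:general} treats general queries.

\section{Preliminaries}
\label{sec:prelim}

\begin{definition}[Stochastic games]
A \emph{game} $\G$ has a finite set of states $S=S_1\uplus S_2\uplus S_c$, owned by player~1, player~2 and chance, and an initial state $s_0$. Every state has a nonempty set of successors. Every chance state carries a probability distribution whose support is its set of successors. A state is \emph{terminal} if it is its own only successor.
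\end{definition}

A \emph{history} is a nonempty finite path, and a \emph{play} is an infinite path.

\begin{definition}[Strategies]
A \emph{strategy} of player~$i$ assigns to each history ending in a state $s\in S_i$ a distribution on the successors of $s$. We write $\sigma$ for strategies of player~1 and $\tau$ for those of player~2.
\end{definition}

A starting state and a pair $\sigma,\tau$ induce a probability measure $\Pr^{\sigma,\tau}$ on plays. A path is \emph{$\sigma$-consistent} if $\sigma$ gives positive probability to each move of player~1 on it. For a history $h$, the \emph{residual} $\sigma_h$ is the strategy that starts in the last state of $h$ and plays as $\sigma$ does after $h$.

By Kuhn's theorem \cite{Kuhn,Aumann}, strategies $\sigma_1,\dots,\sigma_r$ have a \emph{mixture} $\sigma$ with $\Pr^{\sigma,\tau}=\frac1r\sum_i\Pr^{\sigma_i,\tau}$ for all $\tau$. The same holds for player~2.

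We measure memory as in \cite{GLM}. A \emph{strategy automaton} has a set of memory states, one of them initial. When the play enters a state $s$, the automaton updates its memory, possibly at random, as a function of $s$ and the old memory. If $s\in S_1$, it then draws a move from a distribution that depends on $s$ and the new memory. Player~2 sees only the history. Conditioning on the history turns the automaton into a strategy $\sigma$. A history is $\sigma$-consistent iff the automaton has a run along it in which all updates and moves have positive probability.

An \emph{objective} is a measurable set of plays. For $T\subseteq S$, the objective $\lozenge T$ consists of the plays that visit $T$, and $\square T$ consists of those that never leave $T$. An overline denotes complement, and we omit braces around singletons. The \emph{atoms} $\AS(X)$ and $\NZ(X)$ hold for $\sigma,\tau$ if $\Pr^{\sigma,\tau}(X)=1$ and $\Pr^{\sigma,\tau}(X)>0$, respectively. Note that $\neg\AS(X)$ is equivalent to $\NZ(\overline X)$. A \emph{query} is a Boolean formula over atoms. A strategy $\sigma$ is \emph{winning} if the query holds for $\sigma,\tau$ from $s_0$ for all $\tau$, and player~1 \emph{wins} if there is such a $\sigma$. Throughout, $k$ is the number of distinct atoms and $X_1,\dots,X_k$ are their objectives.

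A \emph{parity objective} assigns a priority in $\{1,\dots,d\}$ to every state and requires that the largest priority seen infinitely often is even. The \emph{value} of a state for an objective $X$ is $\sup_\sigma\inf_\tau\Pr^{\sigma,\tau}(X)$.

\begin{proposition}[Stochastic parity games \cite{CJH03,CJH04}]
\label{prop:parity}
In a game with $n$ states and a parity objective with $d$ priorities, each player has a deterministic memoryless strategy that is optimal from every state. The states of value $1$ and the states of positive value can be computed in time $n^{O(d)}$.
\end{proposition}

\begin{definition}[Parity form]
A game with objectives $X_1,\dots,X_k$ is in \emph{$d$-parity form}, where $d\ge2$, if every Boolean combination of the $X_i$ is a parity objective with priorities in $\{1,\dots,d\}$, and these priorities can be computed in polynomial time.
\end{definition}

In parity form, membership of a play in any of these objectives does not depend on a finite prefix. We use this without further mention.

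Reachability and safety objectives are put into $2$-parity form by the \emph{goal unfolding}. Write each $X_i$ as $\lozenge T_i$ or $\square\overline{T_i}$, and let $I(s)=\{i\mid s\in T_i\}$. The unfolding has states $(s,b)$ with $b\subseteq\{1,\dots,k\}$ and starts in $(s_0,I(s_0))$. A move from $s$ to $s'$ leads from $(s,b)$ to $(s',b\cup I(s'))$. Along a play, $b$ is eventually constant, and its limit determines which $X_i$ hold. So a Boolean combination is expressed by giving priority $2$ to the states whose $b$ satisfies it, and priority $1$ to the others. Plays and strategies of a game correspond one-to-one to those of its unfolding.

\section{Queries in Conjunctive Normal Form}
\label{sec:cnf}

This section proves the following theorem.

\begin{theorem}
\label{th:cnf}
For queries in CNF over $\AS$ and $\NZ$ reachability and safety atoms, deciding whether player~1 wins is PSPACE-complete. If player~1 wins a query with $N$ clauses, then there is a winning strategy with at most $2^k(N+1)2^N$ memory states.
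\end{theorem}

The class contains the pure conjunctions and disjunctions of \cite{GLM}, as well as conjunctions of implications between atoms. It is not determined, because the nondetermined query in \cite[Section~4]{GLM} is equivalent to a conjunction of two clauses.

We work with an arbitrary game $\G$ in $d$-parity form, so that the lemmas can be reused in Section~\ref{sec:membership}.

\subsection{Contracts}

\begin{definition}[Contracts]
A \emph{contract} $u$ is a pair $(A_u,B_u)$ of objectives. From a given starting state, a strategy $\sigma$
\begin{itemize}
\item \emph{honours} $u$ if, for all $\tau$, $\Pr^{\sigma,\tau}(A_u)=1$ implies $\Pr^{\sigma,\tau}(B_u)=1$;
\item \emph{voids} $u$ if $\Pr^{\sigma,\tau}(A_u)<1$ for all $\tau$.
\end{itemize}
It honours a set of contracts if it honours each of them.
\end{definition}

Three facts are immediate. A strategy that voids $u$ honours $u$. A mixture honours $u$ if all of its components do. A mixture voids $u$ if one of its components does.

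After negations are removed, a clause has the form
\[
\bigvee_{Y\in\mathcal Y}\NZ(Y)\ \vee\ \bigvee_{B\in\mathcal B}\AS(B).
\]
We add the false literal $\AS(\emptyset)$, so that $1\le|\mathcal B|\le k+1$.

\begin{lemma}[From clauses to contracts]
\label{lem:clause}
Let $A=\bigcap_{Y\in\mathcal Y}\overline Y$. A strategy $\sigma$ satisfies the clause against all $\tau$ iff it honours $(A,B)$ for some $B\in\mathcal B$.
\end{lemma}
\begin{proof}
The clause fails for $\sigma,\tau$ iff $\Pr^{\sigma,\tau}(A)=1$ and $\Pr^{\sigma,\tau}(B)<1$ for all $B\in\mathcal B$. This cannot happen if $\sigma$ honours some $(A,B)$. If $\sigma$ honours none of them, choose for each $B$ a strategy $\tau_B$ under which $A$ has probability $1$ and $B$ does not. The clause fails against the mixture of the $\tau_B$.
\end{proof}

Thus player~1 wins a CNF with $N$ clauses iff one can select one contract per clause such that a single strategy honours all selected contracts. There are at most $(k+1)^N$ selections.

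\subsection{Conjunctions of contracts}

Fix contracts $1,\dots,N$ whose components are Boolean combinations of the $X_i$. For a set $K$ of contracts and a contract $v\notin K$, let
\begin{align*}
W(K)&=\{s\mid\text{some strategy from $s$ honours $K$}\},\\
W(K,v)&=\{s\mid\text{some strategy from $s$ honours $K$ and voids $v$}\}.
\end{align*}
We compute these sets by induction on $|K|$. Write $K-u$ for $K\setminus\{u\}$ and define the \emph{exits}
\[
\Ex(K)=\bigcup_{u\in K}W(K-u,u),\qquad
\Ex(K,v)=\bigcup_{u\in K}\big(W(K-u,u)\cap W(K-u,v)\big).
\]
The definitions directly give two properties.
\begin{itemize}
\item[(E1)] If a strategy from $s$ honours $K$ and voids some $u\in K$, then $s\in\Ex(K)$.
\item[(E2)] $\Ex(K)\cap W(K,v)\subseteq\Ex(K,v)\subseteq\Ex(K)$.
\end{itemize}

Let $\G_K$ be $\G$ with all states of $\Ex(K)$ made terminal. Put $C_K=\bigcap_{u\in K}(\overline{A_u}\cup B_u)$, and consider in $\G_K$ the objectives
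\[
\Phi_K=\lozenge\Ex(K)\ \cup\ C_K,\qquad
\Theta_{K,v}=\lozenge\Ex(K,v)\ \cup\ \big(\square\overline{\Ex(K)}\cap C_K\cap\overline{A_v}\big).
\]
Both are parity objectives with $d$ priorities. Outside $\Ex(K)$ we use the priorities for $C_K$ and for $C_K\cap\overline{A_v}$, respectively, and each exit gets priority $1$ or $2$.

Let $U(K)$ be the set of states of value $1$ for $\Phi_K$ in $\G_K$. Neither player~2 nor chance can leave $U(K)$, and player~1 can always stay in it. Let $\mathcal H_K$ be the subgame of $\G_K$ on $U(K)$. Let $U(K,v)$ be the set of states of positive value for $\Theta_{K,v}$ in $\mathcal H_K$. We will show that
\begin{equation}
\label{eq:main}
W(K)=U(K)\qquad\text{and}\qquad W(K,v)=U(K,v).
\end{equation}

The first lemma says that all contracts stay in force until an exit is reached.

\begin{lemma}[Inheritance]
\label{lem:inherit}
Let $\sigma$ honour $K$ from $s$. Let $h$ be a $\sigma$-consistent history from $s$ in which no state, except possibly the last, is in $\Ex(K)$. Then $\sigma_h$ honours $K$.
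\end{lemma}
\begin{proof}
We use induction on $h$; the case $h=s$ is the hypothesis. Suppose that $\sigma_h$ honours $K$, that $h$ ends in $t\notin\Ex(K)$, and that $ht'$ is $\sigma$-consistent. Assume that $\sigma_{ht'}$ does not honour some $u\in K$, as witnessed by $\tau'$.

By (E1), $\sigma_h$ does not void $u$. So some $\tau$ from $t$ gives $A_u$ probability $1$ against $\sigma_h$. Define a strategy of player~2 from $t$ as follows. If $t\in S_2$, move to $t'$ and follow $\tau'$. Otherwise, follow $\tau'$ if the first step leads to $t'$, and follow $\tau$ if it does not. Against $\sigma_h$, this strategy gives $A_u$ probability $1$ and $B_u$ probability less than $1$, a contradiction.
\end{proof}

\begin{lemma}[Necessity]
\label{lem:nec}
$W(K)\subseteq U(K)$ and $W(K,v)\subseteq U(K,v)$.
\end{lemma}
\begin{proof}
Let $\sigma$ honour $K$ from $s$. We first show that $\sigma$ achieves $\Phi_K$ almost surely. If not, there are $\tau$ and $u\in K$ such that
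\[
E=\square\overline{\Ex(K)}\cap A_u\cap\overline{B_u}
\]
has positive probability under $\sigma,\tau$. Borel probability measures on $S^\omega$ are inner regular. So there is a closed set $\Lambda\subseteq E$ of $\sigma$-consistent plays from $s$ with $\Pr^{\sigma,\tau}(\Lambda)>0$. Let $H$ be the set of histories that are prefixes of plays in $\Lambda$. For $h\in H$, Lemma~\ref{lem:inherit} and (E1) show that $\sigma_h$ does not void $u$. Choose $\tau^h$ with $\Pr^{\sigma_h,\tau^h}(A_u)=1$.

Define $\tau'$ as follows. At a history $h\in H$ ending in $S_2$, it only chooses successors $t$ with $ht\in H$, and it gives each of them at least the probability that $\tau$ does. The play can then leave $H$ only by a move of player~1 or of chance. If it does so from $h\in H$, then $\tau'$ continues as if it had been playing $\tau^h$ since $h$.

Every history in $H$ is at least as likely under $\sigma,\tau'$ as under $\sigma,\tau$. As $\Lambda$ is closed, it consists of the plays that never leave $H$, and so $\Pr^{\sigma,\tau'}(\Lambda)>0$. These plays lie in $A_u\cap\overline{B_u}$. The plays that leave $H$ lie in $A_u$ almost surely, by the choice of the $\tau^h$. Hence $\Pr^{\sigma,\tau'}(A_u)=1$ and $\Pr^{\sigma,\tau'}(B_u)<1$, a contradiction. Therefore $s\in U(K)$.

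Now suppose that $\sigma$ also voids $v$. Since it achieves $\Phi_K$ almost surely, no $\sigma$-consistent history of $\G_K$ from $s$ leaves $U(K)$. So $\sigma$ is a strategy in $\mathcal H_K$. If $s\notin U(K,v)$, then by Proposition~\ref{prop:parity} some $\tau$ gives $\Theta_{K,v}$ probability $0$ against $\sigma$. We extend $\tau$ to $\G$.

Let $h$ be a history of positive probability that ends at its first visit to $\Ex(K)$. Its last state is not in $\Ex(K,v)$, so by (E2) it is not in $W(K,v)$. By Lemma~\ref{lem:inherit}, $\sigma_h$ honours $K$, so it does not void $v$. Let $\tau$ continue after $h$ so that $A_v$ has conditional probability $1$. Almost every play that avoids $\Ex(K)$ lies in $C_K$ and not in $\Theta_{K,v}$, hence in $A_v$. Altogether $\Pr^{\sigma,\tau}(A_v)=1$, contradicting that $\sigma$ voids $v$.
\end{proof}

For the converse we build one strategy automaton. Its memory states are the \emph{modes} $[K]$ and $[K,v]$ with $v\notin K$, so there are at most $(N+1)2^N$ of them. Let $f_K$ be a deterministic memoryless optimal strategy for $\Phi_K$ in $\G_K$, and let $g_{K,v}$ be one for $\Theta_{K,v}$ in $\mathcal H_K$. In a state $s$ the automaton acts as follows.
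\begin{itemize}
\item \emph{Mode $[K]$.} If $s\in\Ex(K)$, fix $u\in K$ with $s\in W(K-u,u)$ and switch to $[K-u,u]$. Otherwise play $f_K$.
\item \emph{Mode $[K,v]$.} If $s\notin U(K,v)$, switch to $[K]$. If $s\in\Ex(K,v)$, fix $u\in K$ with $s\in W(K-u,u)\cap W(K-u,v)$ and switch to $[K-u,u]$ or to $[K-u,v]$, each with probability $\frac12$. In all other cases play $g_{K,v}$.
\end{itemize}
After a switch, the rule of the new mode is applied at once to the same state. Each switch removes $v$ or shrinks $K$, so such a cascade is finite and forms a single memory update. Since $\Ex(K)\cap U(K,v)=\Ex(K,v)$, mode $[K,v]$ always switches at an exit.

\begin{lemma}[Sufficiency]
\label{lem:suf}
Started in mode $[K]$ at $s\in U(K)$, the automaton honours $K$. Started in mode $[K,v]$ at $s\in U(K,v)$, it honours $K$ and voids $v$. In particular, \eqref{eq:main} holds.
\end{lemma}
\begin{proof}
We use induction on $|K|$, treating $[K]$ before $[K,v]$. By the induction hypothesis and Lemma~\ref{lem:nec}, \eqref{eq:main} holds for all smaller sets. The time of the first switch is determined by the history. To show that the automaton honours $K$, it suffices to check two conditions:
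\begin{itemize}
\item[(i)] the residual strategy at the first switch honours $K$;
\item[(ii)] against every $\tau$, almost every play without a switch lies in $C_K$.
\end{itemize}
Indeed, let $u\in K$ and let $A_u$ have probability $1$. Given any history of positive probability that ends at the first switch, $A_u$ has conditional probability $1$, and so does $B_u$ by (i). By (ii), almost every play without a switch lies in $A_u\cap C_K\subseteq B_u$.

\emph{Mode $[K]$.} The residual at the switch honours $K-u$ and voids $u$ by induction, which gives (i). The choice of $f_K$ gives (ii).

\emph{Mode $[K,v]$.} Up to the first switch, the play stays in $\mathcal H_K$. A switch to $[K]$ therefore happens in $U(K)$, and (i) follows from the previous case. At a switch in $\Ex(K,v)$, the residual is a mixture of two strategies that honour $K-u$. By induction, one of them voids $u$ and the other voids $v$. So the mixture honours $K$ and voids $v$, and (i) holds here too.

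For (ii), let $c>0$ be the least positive value for $\Theta_{K,v}$ in $\mathcal H_K$, and let $g_{K,v}$ be played forever in $\mathcal H_K$. Given any history of positive probability that ends in $U(K,v)$, the conditional probability of $\Theta_{K,v}$ is at least $c$. By L\'evy's zero-one law, almost every play that stays in $U(K,v)$ lies in $\Theta_{K,v}$. Hence almost every play without a switch lies in $C_K\cap\overline{A_v}$. This gives (ii).

It remains to show that $v$ is voided. Fix $\tau$. Suppose that, almost surely, there is a first switch and it happens outside $U(K,v)$. In $\mathcal H_K$, player~2 could then follow $\tau$ until this moment and play optimally afterwards. This would give $\Theta_{K,v}$ probability $0$ against $g_{K,v}$, contradicting $s\in U(K,v)$. So, with positive probability, there is no switch or the first switch happens in $\Ex(K,v)$. In the first case almost every such play lies in $\overline{A_v}$. In the second case the residual voids $v$. Either way, $A_v$ has probability less than $1$.
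\end{proof}

\subsection{The algorithm}

\begin{proposition}
\label{prop:alg}
Consider a game with $n$ states in $d$-parity form and a CNF query with $N$ clauses. Whether player~1 wins can be decided in time $(2k+2)^N\poly(N,k)\,n^{O(d)}$. It can also be decided in space $\poly(N,k)\,n^{O(d)}$. If player~1 wins, then $(N+1)2^N$ memory states suffice.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:clause}, we can enumerate the at most $(k+1)^N$ selections of contracts and test $s_0\in W(\{1,\dots,N\})$ for each. By \eqref{eq:main}, the sets $W(K)$ and $W(K,v)$ are obtained from the corresponding sets for all $K-u$ by solving at most $N+1$ parity games. Tabulating them for all $2^N$ sets $K$ gives the time bound. Computing them recursively, without a table, gives the space bound: the recursion has depth $N+1$, and each level stores $O(N)$ sets of states. The memory bound is Lemma~\ref{lem:suf}.
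\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cnf}]
The memory bound is Proposition~\ref{prop:alg} applied to the goal unfolding. PSPACE-hardness already holds for conjunctions of $\AS\lozenge$ atoms in Markov decision processes \cite{RRS}. For membership, we run the recursive algorithm without storing the unfolding.

Call $S\times\{b\}$ the \emph{layer} $b$. A move that leaves this layer ends in one of the at most $|S|$ \emph{border states} $(s,b\cup I(s))$ with $I(s)\not\subseteq b$. The procedure $\mathit{Solve}(K,b)$ returns the restrictions of $W(K)$ and of all $W(K,v)$ to layer $b$. It has three steps.
\begin{enumerate}
\item Obtain $\Ex(K)$ and all $\Ex(K,v)$ on layer $b$ from the calls $\mathit{Solve}(K-u,b)$, $u\in K$.
\item Find out which border states are in $W(K)$ and in each $W(K,v)$, by calls $\mathit{Solve}(K,b')$ with $b'\supsetneq b$.
\item Compute $U(K)$, and then each $U(K,v)$, in the game consisting of the layer and its border states. The border states are made terminal. For $\Phi_K$ they are winning iff they are in $W(K)$, and for $\Theta_{K,v}$ iff they are in $W(K,v)$.
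\end{enumerate}
Step~3 is correct because either player can follow an optimal strategy of the small game up to the first border state, and an optimal strategy of the full game afterwards. So a state has value $1$ for $\Phi_K$, or positive value for $\Theta_{K,v}$, in one game iff it does in the other.

The small games have at most $2|S|$ states and two priorities. The recursion has depth at most $N+k+1$, and each level uses polynomial space. Selections of contracts can be enumerated in polynomial space as well.
\end{proof}

\section{General Queries}
\label{sec:general}

This section proves our main theorem, which combines Theorems~\ref{th:hard}, \ref{th:member} and~\ref{th:memory} below.

\begin{theorem}
\label{th:main}
For Boolean combinations of $\AS$ and $\NZ$ reachability and safety atoms, deciding whether player~1 wins is EXPSPACE-complete. The memory that a winning strategy needs in the worst case is $2^{2^{\Theta(k)}}$.
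\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,every node/.style={draw,minimum size=7mm,inner sep=1pt}]
\node[rectangle] (p) at (0,0) {$p$};
\node[diamond] (pp) at (3,0) {$p'$};
\node[rectangle] (q) at (3,-2.2) {$q$};
\node[diamond] (qq) at (0,-2.2) {$q'$};
\node[circle] (x) at (1.5,-1.1) {$x$};
\node[circle] (t1) at (-2,0.9) {$t_1$};
\node[circle] (t3) at (-2,0) {$t_3$};
\node[circle] (t5) at (-2,-0.9) {$t_5$};
\node[circle] (t2) at (5,-1.7) {$t_2$};
\node[circle] (t4) at (5,-2.7) {$t_4$};
\foreach \a/\b in {p/pp,pp/q,q/qq,qq/p,pp/x,qq/x,p/t1,p/t3,p/t5,q/t2,q/t4}
  \draw[->] (\a) -- (\b);
\end{tikzpicture}
\caption{Player~1 owns the squares and player~2 the diamonds. Circles are terminal. The play starts in $p$.}
\label{fig:example}
\end{figure}

We begin with an example that shows the mechanism behind the lower bounds. In the game of Figure~\ref{fig:example}, consider the query
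\[
\big(\NZ(\lozenge x)\vee\NZ(\lozenge t_5)\big)\ \wedge\ \bigwedge_{i=1}^4\big(\AS(\square\overline{t_{i+1}})\vee\NZ(\lozenge t_i)\big).
\]
Player~1 wins as follows. At the $j$-th turn, for $j\le5$, toss a coin between moving to $t_j$ and staying on the cycle. After that, stay on the cycle. The $t_i$ reached with positive probability then form an initial segment, which contains $t_5$ unless $x$ is reached with positive probability.

However, no winning strategy depends only on the current state and the set of states visited before. Suppose that $\sigma$ is one, and let $\tau_j$ move to $x$ exactly at the $j$-th turn of player~2.
\begin{itemize}
\item Against $\tau_1$, neither $t_2$ nor $t_4$ is reached. So $\sigma$ avoids $t_3$ and $t_5$ at its first turn.
\item Against $\tau_2$, the state $t_3$ is then not reached. So $\sigma$ avoids $t_4$ at its second turn.
\item Against $\tau_3$, the state $t_4$ is then not reached. So $\sigma$ avoids $t_5$ at its third turn.
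\end{itemize}
From the third turn on, the set of visited states is always $\{p,p',q,q'\}$. Hence $\sigma$ never moves to $t_5$, and it loses if player~2 never moves to $x$.

This refutes the lemma ``exponential memory'' in \cite[Section~4.2]{GLM}, on which the NEXPTIME upper bound there rests. The proof of that lemma replaces a path by another one with the same set of states. It controls the plays that extend the new path, but not those that branch off from it.

\subsection{Hardness}
\label{sec:hard}

\begin{theorem}
\label{th:hard}
Deciding whether player~1 wins is EXPSPACE-hard in each of the following cases.
\begin{enumerate}
\item The game has no chance states, and the query is a disjunction of conjunctions of at most three $\AS\square$ and $\NZ\lozenge$ atoms.
\item The game reaches a terminal state almost surely under all strategies, and the query is a positive combination of any one kind of $\AS$ atom ($\lozenge$ or $\square$) and any one kind of $\NZ$ atom.
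\end{enumerate}
\end{theorem}

In the example, moving to $t_i$ acts as an inference rule that may be used only after $t_{i-1}$ has been derived. We extend this to exponentially many rules and arrange the derivation on a tree.

\paragraph{Machines.}
EXPSPACE equals alternating exponential time \cite{CKS}. Take a one-tape machine that alternates strictly between binary existential and universal choices, keeps its control state in the scanned cell, and idles on cell $0$ after halting. This gives the following description of any language in EXPSPACE.

There are a finite alphabet $\Gamma$, a symbol $\acc\in\Gamma$, and maps $\delta_0,\delta_1:\Gamma^3\to\Gamma$. An input determines an even number $T$ with polynomially many bits, and an initial configuration $c_\varepsilon:\mathbb Z_T\to\Gamma$. Both $T$ and each entry of $c_\varepsilon$ are computable in polynomial time. For $w\in\{0,1\}^*$ and $b\in\{0,1\}$, let
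\[
c_{wb}(p)=\delta_b\big(c_w(p-1),c_w(p),c_w(p+1)\big).
\]
The input is accepted iff $\exists w_1\forall w_2\cdots\forall w_T:\ c_{w_1\cdots w_T}(0)=\acc$.

Write $w^-$ for $w$ without its last letter. For $|w|=T+1$, let $\Win(w)$ mean $c_{w^-}(0)=\acc$. For $|w|\le T$, let $\Win(w)$ be $\Win(w0)\vee\Win(w1)$ if $|w|$ is even, and $\Win(w0)\wedge\Win(w1)$ if $|w|$ is odd. The input is accepted iff $\Win(\varepsilon)$.

\paragraph{Derivations.}
The \emph{facts} are the symbols $\cell(t,p,a)$ for $0\le t\le T$, $p\in\mathbb Z_T$, $a\in\Gamma$, and $\goal(t,b)$ for $0\le t\le T+1$, $b\in\{0,1\}$. The \emph{phase} of a fact is $t\bmod2$. A \emph{type} is a pair $(i,b)\in\{0,1\}^2$, and its phase is $i$. For a binary word $w$, let $\type(w)=(|w|\bmod2,\ \text{last letter of }w)$, with $\type(\varepsilon)=(0,0)$.

For a type $(i,b)$, the set $\mathcal R_{(i,b)}$ contains an \emph{idle} rule with no conclusion and no premises. It also contains all of the following rules whose conclusion has phase $i$, where $a,a',a''\in\Gamma$ and $b'\in\{0,1\}$:
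\begin{align*}
\cell(0,p,c_\varepsilon(p))&\leftarrow\text{(no premises)},\\
\cell(t,p,\delta_b(a,a',a''))&\leftarrow\cell(t{-}1,p{-}1,a),\ \cell(t{-}1,p,a'),\ \cell(t{-}1,p{+}1,a'')&&(1\le t\le T),\\
\goal(t,b)&\leftarrow\goal(t+1,b')&&(t\le T\text{ even}),\\
\goal(t,b)&\leftarrow\goal(t+1,0),\ \goal(t+1,1)&&(t\le T\text{ odd}),\\
\goal(T+1,b)&\leftarrow\cell(T,0,\acc).
\end{align*}
All premises of these rules have phase $1-i$.

Let $\mathcal T\subseteq\{0,1\}^*$ be nonempty and prefix-closed, and let $Z(w)\subseteq\mathcal R_{\type(w)}$ for each $w\in\mathcal T$. Write $\New(w)$ for the set of conclusions of the rules in $Z(w)$. The facts \emph{available} at $w$ are
\[
\Av(w)=\New(w)\cup\{\text{$\goal$ facts in }\New(wb)\mid b\in\{0,1\},\ wb\in\mathcal T\}.
\]
We call $(\mathcal T,Z)$ a \emph{derivation} if
\begin{itemize}
\item[(D1)] every premise of a rule in $Z(w)$ is in $\Av(w')$ for some prefix $w'$ of $w$, possibly $w$ itself;
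\item[(D2)] $\goal(0,0)\in\New(\varepsilon)$.
\end{itemize}
A word $w$ is \emph{marked} if $\goal(|w|,b)\in\New(w)$ for some $b$.

Facts derived deeper in the tree than their time stamp $t$ can be false. The next lemma shows that they cannot contribute to (D2).

\begin{lemma}[Derivations]
\label{lem:deriv}
Every derivation has the following properties.
\begin{itemize}
\item[(a)] If $\cell(t,p,a)\in\New(w)$, then $t\le|w|$. If $t=|w|$, then $a=c_w(p)$.
\item[(b)] If $\goal(t,b)\in\New(w)$, then $t\le|w|$. A marked word of length at most $T$ has a marked child if its length is even, and two marked children if its length is odd. If $w$ is marked and $|w|=T+1$, then $\cell(T,0,\acc)\in\New(w^-)$.
\end{itemize}
Moreover, a derivation exists iff $\Win(\varepsilon)$.
\end{lemma}
\begin{proof}
(a) We use induction on $t$; the case $t=0$ is clear. Let $t\ge1$. By (D1), each premise is in $\New(w')$ for a prefix $w'$ of $w$. The phases differ, so $w'\ne w$. By induction, $t-1\le|w'|\le|w|-1$. If $t=|w|$, then $w'=w^-$, so the three premises describe $c_{w^-}$ correctly. The rule applies $\delta_b$ for the last letter $b$ of $w$, and therefore $a=c_w(p)$.

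(b) We use downward induction on $t$. For $t=T+1$, the premise $\cell(T,0,\acc)$ is in $\New(w')$ for a proper prefix $w'$ of $w$. By (a), $T\le|w'|\le|w|-1$, and $|w|=T+1$ forces $w'=w^-$.

For $t\le T$, each premise $\goal(t+1,b')$ is in $\New(y)$, where $y$ is a prefix of $w$ or a child of such a prefix. By induction, $t+1\le|y|\le|w|+1$. If $t=|w|$, then $y$ is a marked child of $w$. Only rules of a type $(\cdot,b')$ conclude $\goal(t+1,b')$, so $y=wb'$. This proves (b).

By (a) and (b), every marked word satisfies $\Win$, and $\varepsilon$ is marked by (D2). Conversely, suppose that $\Win(\varepsilon)$ holds. Let $\mathcal T$ consist of all words of length at most $T+1$, and let $Z(w)$ contain the following rules:
\begin{itemize}
\item the idle rule;
\item if $|w|\le T$, the rules that derive the entries of $c_w$ at time $|w|$ from those of $c_{w^-}$, or from nothing if $w=\varepsilon$;
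\item if $\Win(w)$, a rule that marks $w$, using the goals of children that satisfy $\Win$, or using $\cell(T,0,\acc)$ if $|w|=T+1$.
\end{itemize}
Then (D1) and (D2) hold.
\end{proof}

\paragraph{The game.}
Encode the facts and a blank symbol by distinct strings of $r=O(\log T)$ bits. A rule is then a string of $m=4r$ bits. Block $0$ holds the conclusion, blocks $1,2,3$ hold the premises, and unused blocks are blank. Membership in $\mathcal R_\theta$ can be tested in polynomial time.

The game $\G_0$ has the following states for each type $\theta=(i,b)$.
\begin{itemize}
\item A \emph{hub} $n_\theta$ of player~1, with successors $a^\theta_1$, $g_{(1-i,0)}$ and $g_{(1-i,1)}$.
\item A \emph{gate} $g_\theta$ of player~2, with successors $n_\theta$ and a terminal state $x_\theta$.
\item A \emph{gadget} in which player~1 spells a string of $m$ bits. For $1\le j\le m$, player~1 moves from $a^\theta_j$ to $y^\theta_{j,0}$ or $y^\theta_{j,1}$. From $y^\theta_{j,\beta}$, player~2 either \emph{escapes} to a terminal state $e^\theta_{j,\beta}$ or \emph{continues} to $o^\theta_{j,\beta}$. The only successor of $o^\theta_{j,\beta}$ is $a^\theta_{j+1}$. The state $\mathit{end}_\theta=a^\theta_{m+1}$ is terminal.
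\end{itemize}
States with a single successor belong to player~1. The initial state is $n_{(0,0)}$. The game has $O(m)$ states and no chance states.

A word $w$ determines a history $h_w$ that runs through gates and hubs and ends in $n_{\type(w)}$; the letters of $w$ are the second components of the types of these gates. For a strategy $\sigma$, let $\mathcal T_\sigma$ be the set of words $w$ for which $h_w$ is $\sigma$-consistent. Let $Z_\sigma(w)$ be the set of $z\in\{0,1\}^m$ such that $h_w$, followed by the passage through the gadget that spells $z$, is $\sigma$-consistent. Every pair $(\mathcal T,Z)$ in which all $Z(w)$ are nonempty arises in this way: let $\sigma$ randomize uniformly over the moves that the pair permits.

\paragraph{The contracts.}
Each contract has the form $(\square\overline{F_u},\square\overline{D_u})$, and we call the states in $F_u$ \emph{forbidden}. A \emph{pattern} is a set $\Pi\subseteq\{1,\dots,m\}\times\{0,1\}$. A string $z$ \emph{matches} $\Pi$ if $(j,z_j)\in\Pi$ for all $j$. There is a pattern $\Pi_z$ matched only by $z$. There is a pattern $\Pi_{l,f}$ matched exactly by the strings whose block $l$ encodes the fact $f$. No string matches $\emptyset$.

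In each gadget $\theta$, a contract plays one of two roles.
\begin{itemize}
\item It \emph{watches} $\Pi$: it forbids the states $o^\theta_{j,\beta}$ with $(j,\beta)\notin\Pi$.
\item It \emph{yields to} $\Pi$: it forbids $\mathit{end}_\theta$ and the states $e^\theta_{j,\beta}$ with $(j,\beta)\in\Pi$.
\end{itemize}
There are three kinds of contracts, and they forbid only the states specified here.
\begin{enumerate}
\item For each type $\theta$ and each $z\in\{0,1\}^m\setminus\mathcal R_\theta$, a \emph{syntax contract} watches $\Pi_z$ in gadget $\theta$ and watches $\emptyset$ in the other gadgets.
\item For each fact $f$ and each $l\in\{1,2,3\}$, a \emph{premise contract} $(f,l)$ yields to $\Pi_{0,f}$ in the two gadgets of the phase of $f$, and watches $\Pi_{l,f}$ in the other two. If $f=\goal(t,b)$, it also forbids $x_{(t\bmod2,\,b)}$.
\item The \emph{root contract} forbids the same states as $(\goal(0,0),1)$.
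\end{enumerate}
For the first two kinds, $D_u$ consists of the four states $\mathit{end}_\theta$. For the root contract, $D_u=\{n_{(0,0)}\}$.

\begin{lemma}[Contracts enforce derivations]
\label{lem:enforce}
A strategy $\sigma$ honours all these contracts iff $(\mathcal T_\sigma,Z_\sigma)$ is a derivation.
\end{lemma}
\begin{proof}
Say that $u$ is \emph{alive} at a $\sigma$-consistent history $h$ if $\sigma_h$ does not void $u$, that is, if player~2 can avoid $F_u$ against $\sigma_h$. At a forbidden state, $u$ is not alive. At any other state of player~2, it is alive iff it is alive after some move. At any other state of player~1, it is alive iff it is alive after every move that $\sigma$ makes with positive probability. We claim:
\begin{quote}
$(*)$ $\sigma$ fails to honour $u$ iff some $\sigma$-consistent history $h$ ends in $D_u$ and $u$ is alive at all prefixes of $h$, including $h$.
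\end{quote}
If $\tau$ witnesses the failure, take a history of positive probability that ends in $D_u$. The residuals of $\tau$ show that $u$ is alive along it. Conversely, given $h$, player~2 follows $h$. When $h$ is complete, or when player~1 deviates from it, player~2 continues with a strategy that witnesses that $u$ is alive at the last prefix of $h$ reached. This avoids $F_u$ and reaches $D_u$ with positive probability. So $(*)$ holds.

Consider the gadget entered after $h_w$. Suppose that $u$ watches $\Pi$ there. Escaping is always allowed, so $u$ is alive at every state of the gadget that is not forbidden. In particular, it is alive on entering the gadget, and it is alive throughout the passage spelling $z$ iff $z$ matches $\Pi$.

Suppose instead that $u$ yields to $\Pi$. Then $u$ is alive on entering the gadget iff no $z\in Z_\sigma(w)$ matches $\Pi$. Indeed, if none matches, player~2 escapes at the first letter outside $\Pi$. If some $z$ matches, then all escapes along $z$ are forbidden, and so is the end. Note that $u$ is never alive at the end of such a gadget.

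A syntax contract is alive at all hubs and gates. By $(*)$, all syntax contracts are honoured iff $Z_\sigma(w)\subseteq\mathcal R_{\type(w)}$ for all $w\in\mathcal T_\sigma$. Assume this from now on.

We show that $(f,l)$ is alive at $h_w$ iff $f\notin\Av(w)$.
\begin{itemize}
\item Suppose that $\type(w)$ has the phase of $f$. At both of the next gates, player~2 may move to the terminal state, so only the gadget matters. The contract is alive iff $f\notin\New(w)$. The children of $w$ only conclude facts of the other phase, so this is equivalent to $f\notin\Av(w)$.
\item Suppose that $\type(w)$ has the other phase. Then $f\notin\New(w)$, and the contract is alive on entering the gadget. It fails to be alive at $h_w$ iff $f=\goal(t,b)$ for some $t$ and $b$, $wb\in\mathcal T_\sigma$, and the contract is not alive at $h_{wb}$. By the first case, the last condition means $f\in\New(wb)$. Since the other child of $w$ cannot conclude $f$, all this is equivalent to $f\in\Av(w)$.
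\end{itemize}

A contract that is alive at a hub is also alive at the gate before it. So $(*)$ shows that $(f,l)$ fails iff, for some $w$, a rule in $Z_\sigma(w)$ has $f$ in block $l$ while $f\notin\Av(w')$ for all prefixes $w'$ of $w$. Hence the premise contracts are all honoured iff (D1) holds. Finally, the root contract is honoured iff it is not alive at $h_\varepsilon$, which is (D2).
\end{proof}

It remains to express exponentially many contracts by a short query.

\begin{proof}[Proof of Theorem~\ref{th:hard}]
For a set $V$ of states of $\G_0$, let $\mathit{Bad}(V)$ say that some contract $u$ has $V\cap F_u=\emptyset$ and $V\cap D_u\neq\emptyset$. A strategy $\sigma$ honours all contracts iff, for every $\tau$, the set of states visited with positive probability is not $\mathit{Bad}$.

A contract has a name of $O(m)$ bits. From such a string, we can check in polynomial time that it names a contract $u$, and compute $F_u$ and $D_u$. The usual translation of circuits into clauses therefore yields, in polynomial time, a 3-CNF formula $\Psi$ with
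\[
\mathit{Bad}(V)\iff\exists d_1\cdots\exists d_q:\ \Psi\big(([s\in V])_s,d_1,\dots,d_q\big).
\]

Extend $\G_0$ to a game $\G$ by a new initial state of player~2. Its successors are $n_{(0,0)}$ and new terminal states $d_1,\dots,d_q$. Let $\phi$ be $\neg\Psi$, with the variable for each state $s$ of $\G_0$ replaced by $\NZ(\lozenge s)$, and each variable $d_j$ replaced by $\NZ(\lozenge d_j)$. Since $\neg\NZ(\lozenge s)$ is $\AS(\square\overline s)$, the query has the form required in part~1.

By randomizing the first move, player~2 can combine any assignment to the $d_j$ with any strategy in $\G_0$. The assignment does not affect the histories that player~1 sees. If player~2 does not enter $\G_0$, then $V=\emptyset$, which is not $\mathit{Bad}$. So $\sigma$ wins $\phi$ iff it honours all contracts in $\G_0$. By Lemmas~\ref{lem:deriv} and~\ref{lem:enforce}, player~1 wins iff the input is accepted. (We may add the idle rule to every $Z(w)$, so that the derivation comes from a strategy.) This proves part~1.

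For part~2, add for every state $s$ of $\G$ a chance state $\hat s$ and a terminal state $s^\dagger$. Redirect all edges into $s$, including self-loops, to $\hat s$, and start in $\hat s_0$. From $\hat s$, the play moves to $s$ or to $s^\dagger$ with probability $\frac12$ each. Strategies of the two games correspond one-to-one, and $s$ is visited with positive probability in $\G$ iff $s^\dagger$ is in the new game. The new game almost surely reaches the set $S^\dagger$ of all $s^\dagger$. With $R_s=S^\dagger\setminus\{s^\dagger\}$ we therefore have
\[
\NZ(\lozenge s^\dagger)\iff\NZ(\square\overline{R_s}),\qquad
\AS(\square\overline{s^\dagger})\iff\AS(\lozenge R_s).
\]
So each of the two kinds of atoms in $\phi$ can be written with either $\lozenge$ or $\square$.
\end{proof}

\subsection{Membership}
\label{sec:membership}

\begin{theorem}
\label{th:member}
Consider arbitrary Boolean combinations of $\AS$ and $\NZ$ atoms.
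\begin{enumerate}
\item For reachability and safety objectives, whether player~1 wins can be decided in exponential space, and also in time $2^{2^{O(k)}}\poly(|\G|,|\phi|)$. If player~1 wins, then $2^{O(2^k)}$ memory states suffice.
\item For objectives given by deterministic parity automata, the problem is EXPSPACE-complete.
\item For objectives given by LTL formulas, the problem is 2EXPTIME-complete.
\end{enumerate}
In all three cases, a player~1 who wins has a winning strategy with at most doubly exponential memory.
\end{theorem}
\begin{proof}
The truth table of $\phi$ gives an equivalent CNF with $N\le2^k$ clauses. Part~1 is then Proposition~\ref{prop:alg} applied to the goal unfolding, which has $2^k|S|$ states and $d=2$.

For part~2, take the product of the game with the $k$ automata. Each step now shows $k$ \emph{colours} $(i,p)$, where $p$ is the current priority of automaton $i$. Let $c$ be the total number of colours. The set of colours seen infinitely often determines which $X_i$ hold.

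Add a latest appearance record \cite{GH}. This is a list of all colours, in which the $k$ current colours are moved to the front at every step, together with the largest position $j$ from which one of them was taken. Suppose that a play shows exactly $j^*$ colours infinitely often. From some point on, these colours fill the first $j^*$ positions and $j\le j^*$, and $j=j^*$ holds infinitely often. So a Boolean combination of the $X_i$ is expressed by priority $2j$ if the set of the first $j$ colours satisfies it, and $2j-1$ otherwise.

The result is a game in $2c$-parity form. Its number of states $n$ is exponential in the input and $c$ is polynomial, so $n^{O(c)}$ is exponential. Proposition~\ref{prop:alg} gives exponential space. Hardness follows from Theorem~\ref{th:hard}.

For part~3, translate each formula into a deterministic parity automaton with doubly exponentially many states and exponentially many priorities \cite{VW,Pit}. In the construction above, $c$ is now exponential and $n$ is doubly exponential. Both $n^{O(c)}$ and $(2k+2)^N$ are doubly exponential, so the time bound of Proposition~\ref{prop:alg} gives 2EXPTIME. Hardness holds for a single $\AS$ atom and games in which player~1 has no choices: it is 2EXPTIME-hard to decide whether a Markov decision process satisfies an LTL formula almost surely under all schedulers \cite{CY}.

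In each case, a winning strategy stores the finite information added to the game and one of at most $(N+1)2^N$ modes.
\end{proof}

\subsection{Memory}

The memory bound of Theorem~\ref{th:member}(1) does not depend on the size of the game. We show that its doubly exponential growth cannot be avoided, even with randomized memory updates.

\begin{theorem}
\label{th:memory}
For every $\ell\ge1$ there are a game without chance states and a positive combination of $\AS\square$ and $\NZ\lozenge$ atoms such that player~1 wins, but every winning strategy needs at least $2^{2^\ell}$ memory states. The game and the query can be chosen of size $\poly(\ell)$. Alternatively, they can be chosen with $O(\ell)$ states and $O(\ell)$ distinct atoms.
\end{theorem}
\begin{proof}
Let $n=2^\ell+1$. Consider a machine that writes its first $4n$ choices on the tape and then accepts iff
\[
w_{2j}=w_{2n+2j-1}\qquad\text{for all }1\le j\le n.
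\]
In other words, $n$ universal choices must be repeated by $n$ later existential choices. Clearly $\Win(\varepsilon)$ holds. With markers at positions $2n$ and $4n$ of the initial configuration, one fixed machine does this in time $T=O(n^2)$.

Apply the construction of Section~\ref{sec:hard}. The game $\G$ and the query $\phi$ have size $\poly(\ell)$. Alternatively, use $\G_0$, which has $O(\log T)=O(\ell)$ states, and write $\neg\mathit{Bad}$ directly over the atoms $\NZ(\lozenge s)$ and $\AS(\square\overline s)$. In both versions player~1 wins, and every winning strategy yields a derivation.

Fix a winning strategy automaton and its derivation. Let $\xi\in\{0,1\}^n$ have last bit $0$. By Lemma~\ref{lem:deriv}(b), there is a marked word of length $T+1$ with $w_2w_4\cdots w_{2n}=\xi$. Write its prefix of length $T$ as $\alpha_\xi\beta_\xi$ with $|\alpha_\xi|=2n$. Again by (b), $\cell(T,0,\acc)\in\New(\alpha_\xi\beta_\xi)$. By (a), the machine accepts $\alpha_\xi\beta_\xi$, so $\beta_\xi$ repeats $\xi$.

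Choose a run of the automaton, with all steps of positive probability, that follows $h_{\alpha_\xi\beta_\xi}$ and then spells a rule with conclusion $\cell(T,0,\acc)$. Let $\mu_\xi$ be its memory state at the end of $h_{\alpha_\xi}$. At this point the play is in the hub $n_{(0,0)}$, whatever $\xi$ is.

Suppose that $\mu_\xi=\mu_{\xi'}$. Joining the first part of the run for $\xi'$ to the second part of the run for $\xi$ gives another run with all steps of positive probability. Thus $\cell(T,0,\acc)\in\New(\alpha_{\xi'}\beta_\xi)$. By Lemma~\ref{lem:deriv}(a), the machine accepts $\alpha_{\xi'}\beta_\xi$, and so $\xi'=\xi$. The $2^{n-1}=2^{2^\ell}$ memory states $\mu_\xi$ are therefore distinct.
\end{proof}

\end{document}
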